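\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{D(2|1;\zeta)}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fl}{\mathfrak l}
\newcommand{\sll}{\mathfrak{sl}_2}
\newcommand{\OO}{\mathcal O}
\newcommand{\Tw}{\mathbb T}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\oa}{{\bar 0}}
\newcommand{\ob}{{\bar 1}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Irr}{\operatorname{Irr}}

\title[Non-integral blocks of $D(2|1;\zeta)$]{An elementary classification of the non-integral blocks of $D(2|1;\zeta)$}
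\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen, Cheng and Luo which describes the blocks of non-integral weights in the BGG category $\OO$ of $\D$. The proof uses $\sll$-theory, odd reflections and the quadratic Casimir element. It needs no Shapovalov determinant, no Jantzen sum formula and no description of the center. The same argument yields a single formula for the composition factors of all Verma modules of non-integral weights.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
The Lie superalgebras $\D$ form the only continuous family in Kac's list of basic classical Lie superalgebras \cite{Kac77}. Blocks and characters in their BGG category $\OO$ were determined by Cheng and Wang \cite{CW17} for integral weights, and by Chen, Cheng and Luo \cite{CCL20a} for non-integral weights. The main theorem of the latter work \cite[Theorem 3.4]{CCL20a} concerns a non-integral weight $\la$ orthogonal to an odd root $\alpha$. It says that the simple modules in the block of $\la$ are indexed by $W_\la(\la+\Z\alpha)$, where $W_\la$ is the integral Weyl group. Our aim is to prove this theorem from first principles.

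\subsection{}
The proof in \cite{CCL20a} rests on the super Jantzen sum formula and on the fact that a block cannot contain both typical and atypical weights. It then analyzes the Casimir eigenvalue in seven cases. The subsequent proof of the analogous theorem for $G(3)$ \cite{CCL20b} combines the sum formula with Sergeev's description of the center \cite{Se99}.

Gorelik \cite[Section 4]{Gor20} extended the theorem to non-critical blocks of symmetrizable Kac--Moody superalgebras, starting from the linkage theorem of Kac and Kazhdan \cite{KK79}; see also \cite{GS19,Gor26}. This is the shortest route previously known to us. For $\D$ it leaves only an easy statement about roots, Lemma \ref{lem:class} below. The real work lies in the super Kac--Kazhdan theorem, whose proof requires the factorization of all Shapovalov determinants and the Jantzen filtration.

\subsection{}
We replace that theorem by the following observation. Choose a copy of $\sll$ in $\g_\oa$ for which $\la$ is non-integral. The highest weights of this $\sll$ divide the Verma module $M_\la$ into five layers. In the top two layers, linkage can be read off from the Casimir element. A twisting functor turns the five layers upside down, so the bottom two layers are just as easy. Finally, no composition factor lies entirely in the middle layer, because odd root vectors change the parity of the layer.

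This is the whole proof of the difficult inclusion (Proposition \ref{prop:key}). It does not depend on the number of integer coordinates of $\la$, nor on whether $\zeta$ is rational. The twisting functor also gives the opposite inclusion, with no formula for singular vectors attached to non-simple roots. Unlike Gorelik's argument, ours is specific to $\D$ and needs a non-integral coordinate.

\subsection{}
The tools are not new. Twisting functors are due to Arkhipov \cite{Ar97}. Cheng, Mazorchuk and Wang \cite{CMW13} showed that they are equivalences for non-integral roots, and combined them with odd reflections. Gorelik and Kac \cite[Section 8]{GK15} use the closely related Enright functors of \cite{KT98} in the same way; see also \cite{GS19}. In \cite{CCL20a} twisting functors enter after the blocks have been classified. We prove the little that we need about them in Lemma \ref{lem:twist}. The observation behind Lemma \ref{lem:class} appears for $G(3)$ in \cite[Lemma 3.1]{CCL20b}. To our knowledge, the layer argument and the uniform multiplicity formula of Theorem \ref{thm:mult} are new.

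\subsection{}
Section \ref{sec:prelim} fixes notation and recalls standard facts. The block theorem is proved in Section \ref{sec:blocks}. Section \ref{sec:char}, which is not needed for that proof, determines the composition factors of Verma modules, and hence the irreducible characters, for all non-integral weights. We do not revisit the equivalences of categories or the results on primitive ideals in \cite{CCL20a}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Lie superalgebra $\D$}
Fix $\zeta\in\C\setminus\{0,-1\}$ and put $\g=\D$. The even part $\g_\oa$ is the sum of three copies of $\sll$, with standard bases $E_i,H_i,F_i$ for $i=0,1,2$. We have $\g_\ob\cong\C^2\boxtimes\C^2\boxtimes\C^2$ and $[\g_\ob,\g_\ob]=\g_\oa$. Let $\h$ be the span of the $H_i$, and let $\ep_0,\ep_1,\ep_2$ be the dual basis ($\ep_0$ is called $\delta$ in \cite{CCL20a}). We write weights as $\la=(\la_0,\la_1,\la_2)$, where $\la_i=\la(H_i)$. The invariant form is
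\[
(\la,\mu)=a_0\la_0\mu_0+a_1\la_1\mu_1+a_2\la_2\mu_2,\qquad (a_0,a_1,a_2)=(-1-\zeta,\,1,\,\zeta).
\]
We use only that the $a_i$ are nonzero and have sum zero, so the three indices play symmetric roles.

The even roots are $\pm2\ep_i$. The odd roots are $(\pm1,\pm1,\pm1)$, and they are isotropic. The Weyl group $W$ is generated by the maps $s_i$ changing the sign of the $i$th coordinate, and $W_\la=\langle s_i\mid \la_i\in\Z\rangle$. A weight is \emph{non-integral} if it does not lie in $\Z^3$.

Put $\theta=(1,1,1)$ and $\beta^i=\theta-2\ep_i$, so that the odd roots are $\pm\theta$ and $\pm\beta^i$. We use the following four Borel subalgebras, all of which contain $\h$ and $E_0,E_1,E_2$.
\begin{itemize}
\item $\fb^\triangle$ has simple roots $\beta^0,\beta^1,\beta^2$ and Weyl vector $0$.
\item $\fb^i$, for $i=0,1,2$, is obtained from $\fb^\triangle$ by the odd reflection in $\beta^i$. Its simple roots are $-\beta^i$ and the $2\ep_j$ with $j\ne i$. Its positive odd roots are those with $i$th coordinate $1$, and its Weyl vector is $\beta^i$.
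\end{itemize}
The standard Borel subalgebra of \cite{CCL20a} is $\fb^0$, with Weyl vector $\rho=\beta^0$.

\subsection{BGG category $\OO$}
We refer to \cite{CW12,Mu12} for the basic facts in this subsection. The category $\OO$ consists of the $\g$-modules whose restriction to $\g_\oa$ lies in the BGG category of $\g_\oa$. This agrees with the usual definition for each of the four Borel subalgebras. As in \cite{CCL20a}, a module is not distinguished from its parity shift. Objects of $\OO$ have finite length over $\g_\oa$, and their characters determine their composition factors.

Let $M_\la$ and $L_\la$ be the Verma module and the simple module of $\fb^0$-highest weight $\la-\rho$. The Casimir element $\Omega$ acts on them by $(\la,\la)$. Let $\OO_\la$ be the indecomposable block containing $L_\la$, and put $\Irr\OO_\la=\{\mu\mid L_\mu\in\OO_\la\}$.

Verma modules are indecomposable. A non-split extension of two non-isomorphic simple modules is, up to duality, a quotient of a Verma module. Hence the partition of the simple modules into blocks is generated by the relation of occurring in a common Verma module.

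\subsection{Restriction to $\g_\oa$}
Let $M(x)$ and $L(x)$ be the Verma module and the simple module for $\sll$ of highest weight $x-1$. They coincide unless $x\in\Z_{>0}$, in which case $M(x)$ has the two composition factors $L(x)$ and $L(-x)$. For $\xi\in\h^*$, let $M^\oa_\xi$ and $L^\oa_\xi$ be the outer tensor products of the $M(\xi_i)$ and of the $L(\xi_i)$, respectively. They have highest weight $\xi-\theta$. For $N\in\OO$ put
\[
X(N)=\{\xi\mid L^\oa_\xi \text{ is a $\g_\oa$-composition factor of } N\}.
\]

Let $\Gamma$ be the multiset of the sixteen weights $\frac12\sum\pm\beta$, where $\beta$ runs over the positive odd roots. It consists of the fourteen roots of $\g$ and two copies of $0$. By the PBW theorem,
\begin{equation}\label{eq:pbw}
\ch M_\la=\sum_{\gamma\in\Gamma}\ch M^\oa_{\la+\gamma},\qquad\text{and hence}\qquad X(M_\la)\subseteq W_\la(\la+\Gamma).
\end{equation}
The multiset $\Gamma$ does not depend on the Borel subalgebra. So, for each of the four Borel subalgebras, the Verma module of shifted highest weight $\la$ has the same composition factors as $M_\la$. Here ``shifted'' means that the corresponding Weyl vector has been added.

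For a simple module $L\in\OO$, let $\mu^\triangle(L)$ and $\mu^i(L)$ denote its shifted highest weights with respect to $\fb^\triangle$ and $\fb^i$.

\begin{lem}\label{lem:hw}
Let $L\in\OO$ be simple, and let $i\in\{0,1,2\}$.
\begin{itemize}
\item[(1)] We have $\mu^i(L)=\mu^\triangle(L)+\beta^i$ if $(\mu^\triangle(L),\beta^i)=0$, and $\mu^i(L)=\mu^\triangle(L)$ otherwise.
\item[(2)] The weight $\mu^i(L)+2\ep_i$ is the unique element of $X(L)$ with the largest $i$th coordinate.
\end{itemize}
\end{lem}

\begin{proof}
Part (1) is the usual rule for odd reflections \cite[Lemma 1.40]{CW12}. Namely, let $v$ be a $\fb^\triangle$-highest weight vector and $f$ a root vector for $-\beta^i$. Then a $\fb^i$-highest weight vector is $v$ in the first case and $fv$ in the second.

For (2), grade $\g$ and $L$ by the eigenvalues of $H_i$. The degree zero part $\fl$ of $\g$ lies in $\g_\oa$. The top eigenspace of $L$ is a simple $\fl$-module, since by the PBW theorem any $\fl$-submodule $U$ of it generates a $\g$-submodule whose top eigenspace is $U$. Hence exactly one $\g_\oa$-composition factor of $L$ contributes to the top eigenspace. This eigenspace contains the $\fb^i$-highest weight vector, so that factor has highest weight $\mu^i(L)-\beta^i=(\mu^i(L)+2\ep_i)-\theta$.
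\end{proof}

\section{Classification of blocks}\label{sec:blocks}

This section is devoted to the proof of the following theorem.

\begin{thm}[{\cite[Theorem 3.4]{CCL20a}}]\label{thm:main}
Let $\zeta\in\C\setminus\{0,-1\}$ be arbitrary. If $\la$ is a non-integral weight and $\alpha$ is an odd root with $(\la,\alpha)=0$, then
\[
\Irr\OO_\la=W_\la(\la+\Z\alpha).
\]
\end{thm}

\subsection{Linkage classes}
Let $\sim$ be the equivalence relation on $\h^*$ generated by
\begin{equation}\label{eq:moves}
\la\sim s_i\la\quad\text{if }\la_i\in\Z,\qquad\qquad \la\sim\la+\beta\quad\text{if $\beta$ is an odd root and }(\la,\beta)=0.
\end{equation}
Write $[\la]$ for the class of $\la$. Clearly $[w\la]=w[\la]$ for all $w\in W$. By Lemma \ref{lem:hw}(1), the four shifted highest weights of a simple module $L$ lie in a single class, which we denote by $[L]$.

\begin{lem}\label{lem:class}
If $\alpha$ is an odd root and $(\la,\alpha)=0$, then $[\la]=W_\la(\la+\Z\alpha)$.
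\end{lem}

\begin{proof}
The set $S=W_\la(\la+\Z\alpha)$ is contained in $[\la]$ and is stable under the first move in \eqref{eq:moves}. Since it is $W_\la$-stable, it suffices to check the second move at a weight $\nu\in\la+\Z\alpha$. Let $\beta\neq\pm\alpha$ be an odd root with $(\nu,\beta)=0$. One of $\pm\beta$ differs from $\alpha$ in exactly one coordinate, so it equals $s_i\alpha$ for some $i$. Then $(\nu,\alpha-s_i\alpha)=0$ gives $\nu_i=0$. Thus $s_i$ lies in $W_\la$ and fixes $\nu$, and $\nu+\beta=s_i(\nu\pm\alpha)\in S$.
\end{proof}

\subsection{The twisting functor}
Let $\OO'$ be the full subcategory of $\OO$ of modules on which $H_0$ has no integer eigenvalue.

\begin{lem}\label{lem:twist}
There is an involution $L\mapsto\Tw L$ on the isomorphism classes of simple modules in $\OO'$ with the following properties.
\begin{itemize}
\item[(1)] $X(\Tw L)=s_0X(L)$.
\item[(2)] $[M_{s_0\la}:\Tw L]=[M_\la:L]$ whenever $\la_0\notin\Z$.
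\item[(3)] $\mu^1(\Tw L)=s_0\mu^1(L)$. In particular, $[\Tw L]=s_0[L]$.
\end{itemize}
\end{lem}

\begin{proof}
Put $F=F_0$. As $\ad F$ is locally nilpotent, Ore localization at $F$ gives an exact functor $N\mapsto N_F=\C[F^{\pm1}]\otimes_{\C[F]}N$ on $\g$-modules. It commutes with restriction to $\g_\oa$. If $N\in\OO'$, then $F$ acts injectively on every $\g_\oa$-composition factor of $N$, so $N\subseteq N_F$. Let $\Tw N$ be the module $N_F/N$ twisted by the automorphism $e^{\ad E_0}e^{-\ad F_0}e^{\ad E_0}$. This automorphism sends $H_0$ to $-H_0$ and fixes the other two copies of $\sll$. The functor $\Tw$ is exact by the snake lemma, and $\Tw N$ is a weight module.

For $x\notin\Z$, the $\sll$-module $M(x)_F/M(x)$ has weights $x+1,x+3,\dots$, each of multiplicity one. After twisting it has the character of the simple module $M(-x)$, so it is $M(-x)$. Therefore
\[
\Tw L^\oa_\xi\cong L^\oa_{s_0\xi},\qquad \Tw M^\oa_\xi\cong M^\oa_{s_0\xi}\qquad(\xi_0\notin\Z).
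\]
By exactness, $\Tw$ preserves $\OO'$, satisfies (1), and has $\ch\Tw^2N=\ch N$. By \eqref{eq:pbw} and $s_0\Gamma=\Gamma$, we also get $\ch\Tw M_\la=\ch M_{s_0\la}$.

Since $\Tw$ is exact and kills no nonzero module, it cannot decrease the length. If $L$ is simple, then $\ch\Tw^2L=\ch L$ gives $\Tw^2L\cong L$, so $\Tw L$ is simple. Part (2) follows. Part (3) follows from (1) and Lemma \ref{lem:hw}(2) with $i=1$.
\end{proof}

\subsection{Blocks}
The next proposition is the heart of the proof.

\begin{prop}\label{prop:key}
Suppose that $\la_0\notin\Z$. Then every composition factor $L$ of $M_\la$ satisfies $[L]=[\la]$.
\end{prop}

\begin{proof}
There is some $\xi\in X(L)$ for which the integer $\xi_0-\la_0$ is nonzero. Otherwise all eigenvalues of $H_0$ on $L$ would be congruent modulo $2$. Then $\g_\ob$, and hence all of $\g$, would act on $L$ by zero, although $H_0$ has no integer eigenvalue on $L$.

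By Lemma \ref{lem:twist} we may replace $(\la,L,\xi)$ by $(s_0\la,\Tw L,s_0\xi)$. So we may assume that $\xi_0-\la_0>0$. Put $\mu=\mu^0(L)$. By Lemma \ref{lem:hw}(2) and \eqref{eq:pbw},
\[
\mu+2\ep_0=w(\la+\gamma)\qquad\text{for some } w\in W_\la,\ \gamma\in\Gamma.
\]
Since $w$ fixes $\ep_0$, we have $\gamma_0=\mu_0+2-\la_0\ge\xi_0-\la_0>0$. If $\gamma=2\ep_0$, then $\mu=w\la\sim\la$. Otherwise $\gamma=(1,\pm1,\pm1)$, and $\mu=w(\la+\beta)$ for the odd root $\beta=\gamma-2\ep_0$. The Casimir element gives
\[
(\la,\la)=(\mu,\mu)=(\la,\la)+2(\la,\beta).
\]
Hence $(\la,\beta)=0$, and again $\mu\sim\la$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The module $L_\mu$ lies in the same block as $M_\mu$. By Lemma \ref{lem:class}, it is therefore enough to prove, for every non-integral $\la$, that
\begin{equation}\label{eq:claim}
M_\la\text{ and }M_\mu\text{ lie in the same block}\iff\la\sim\mu.
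\end{equation}
By the remark following \eqref{eq:pbw}, this statement is unchanged if the Verma modules are formed with $\fb^1$ or $\fb^2$ in place of $\fb^0$. So we may renumber the indices and assume that $\la_0\notin\Z$. Either side of \eqref{eq:claim} forces $\mu\in\la+\Z^3$, so all modules below lie in $\OO'$.

By Proposition \ref{prop:key}, the function $L\mapsto[L]$ is constant on the composition factors of each Verma module in $\OO'$. Hence it is constant on blocks, which proves ``$\Rightarrow$''.

For ``$\Leftarrow$'' we show that two Verma modules related by a move \eqref{eq:moves} have a common composition factor. For the first move we have $i\ne0$, and we may assume $\la_i>0$. The root $2\ep_i$ is simple for $\fb^0$, so $F_i^{\la_i}$ sends the highest weight vector of $M_\la$ to a singular vector of weight $s_i\la-\rho$. Thus $L_{s_i\la}$ occurs in $M_\la$.

For the second move, we may replace $(\la,\beta)$ by $(\la+\beta,-\beta)$, and so assume that $\beta=\beta^i$ or $\beta=\theta$. If $\beta=\beta^i$, take the simple module $L$ with $\mu^\triangle(L)=\la$. It has $\mu^i(L)=\la+\beta^i$ by Lemma \ref{lem:hw}(1), so it occurs in both $M_\la$ and $M_{\la+\beta^i}$. If $\beta=\theta$, then $s_0\la$ is orthogonal to $s_0\theta=\beta^0$. By the previous case, $M_{s_0\la}$ and $M_{s_0(\la+\theta)}$ have a common factor $L$. By Lemma \ref{lem:twist}(2), $\Tw L$ is a common factor of $M_\la$ and $M_{\la+\theta}$.
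\end{proof}

\begin{rem}
The proof of \eqref{eq:claim} did not use atypicality. It also shows that $\Irr\OO_\la=W_\la\la$ for every typical non-integral weight $\la$.
\end{rem}

\section{Character formulas}\label{sec:char}

A closer look at the top two layers gives all composition factors of $M_\la$. In this section all weights $\la,\mu,\nu$ have non-integral zeroth coordinate. Remark \ref{rem:other} deals with the other non-integral weights.

\subsection{Composition factors of Verma modules}
For an odd root $\beta$, put $r_\beta(\mu)=\mu+\beta$ if $(\mu,\beta)=0$, and $r_\beta(\mu)=\mu$ otherwise. The inverse of $r_\beta$ is $r_{-\beta}$. By Lemmas \ref{lem:hw}(1) and \ref{lem:twist}(3),
\[
\Tw L_\mu\cong L_{\mu^*},\qquad\text{where}\quad \mu^*=r_{\beta^0}\,r_{-\beta^1}\,s_0\,r_{\beta^1}\,r_{-\beta^0}(\mu).
\]

Let $B(\nu)$ be the set of roots $\beta=(1,\pm1,\pm1)$ such that $(\nu,\beta)=0$ and there is no $i\in\{1,2\}$ with $\nu_i=\beta_i=1$. Let $A(\la)$ be the set of weights obtained from $\la$ by changing the signs of some (possibly none) of its positive integer coordinates. Put
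\[
D(\la)=A(\la)\cup\{\nu-\beta\mid\nu\in A(\la),\ \beta\in B(\nu)\}.
\]

\begin{thm}\label{thm:mult}
Suppose that $\la_0,\mu_0\notin\Z$. Then
\[
[M_\la:L_\mu]=\begin{cases}1&\text{if }\mu\in D(\la)\text{ or }\mu^*\in D(s_0\la),\\ 0&\text{otherwise.}\end{cases}
\]
\end{thm}

\begin{proof}
We have $[M_\la:L_\mu]=[M_{s_0\la}:L_{\mu^*}]$. If this number is nonzero, the proof of Proposition \ref{prop:key} shows that $\mu_0-\la_0\in\{0,-1\}$ or $\mu^*_0+\la_0\in\{0,-1\}$. Also, every $\mu\in D(\la)$ has $\mu_0-\la_0\in\{0,-1\}$. So it suffices to show that the factors $L_\mu$ of $M_\la$ with $\mu_0-\la_0\in\{0,-1\}$ are those with $\mu\in D(\la)$, each occurring once.

Let $\g=\bigoplus_{k=-2}^2\g(k)$ be the grading by $\ad H_0$. Let $V_\nu$ be the simple $\g(0)$-module of highest weight $\nu-\rho$, and let $K_\nu$ be the $\g$-module parabolically induced from it. Then $M_\la$ is filtered by the modules $K_\nu$ with $\nu\in A(\la)$, each occurring once. The top of $K_\nu$ is $L_\nu$. The radical of $K_\nu$ does not meet $V_\nu$, and it meets the next $H_0$-eigenspace in
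\[
R=\{u\in\g(-1)\otimes V_\nu\mid\g(1)u=0\}.
\]
Hence $[K_\nu:L_\mu]=[R:V_\mu]$ when $\mu_0=\nu_0-1$.

Put $C_i=(H_i+1)^2+4F_iE_i$, which acts on $L(x)$ by $x^2$. The Casimir element has the form
\[
\Omega=\Omega'+4a_0F_0E_0+\sum_k y_kx_k,\qquad \Omega'=a_0(H_0-1)^2+a_1C_1+a_2C_2,
\]
for suitable bases $\{x_k\}$ of $\g(1)$ and $\{y_k\}$ of $\g(-1)$. For $u\in\g(-1)\otimes V_\nu$ this gives $(\nu,\nu)u-\Omega'u=\sum_k y_k\otimes x_ku$. Thus $R$ is the kernel of $P=\Omega'-(\nu,\nu)$ on
\[
\g(-1)\otimes V_\nu=\big(\C^2\otimes L(\nu_1)\big)\boxtimes\big(\C^2\otimes L(\nu_2)\big).
\]
We claim that the composition factors of $R$ are the $V_{\nu-\beta}$ with $\beta\in B(\nu)$, each occurring once.

For $x\ne0$ we have $\C^2\otimes L(x)=L(x+1)\oplus L(x-1)$, where the second summand is omitted if $x=1$. Since $P$ acts on $V_{\nu-\beta}$ by $-2(\nu,\beta)$, the claim holds when $\nu_1\nu_2\ne0$. If $\nu_1=\nu_2=0$, the only eigenvalue of $P$ is $-2a_0\nu_0\ne0$, so $R=0$ and $B(\nu)=\emptyset$.

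Suppose finally that $\nu_1=0\ne\nu_2$, the remaining case being symmetric. On a summand $(\C^2\otimes L(0))\boxtimes L(\nu_2-\tau)$, where $\tau=\pm1$, we have $P=a_1(C_1-1)-2(\nu,\beta)$ for both roots $\beta=(1,\pm1,\tau)$. The module $\C^2\otimes L(0)$ has a submodule $M(1)$ with simple quotient $L(-1)$. On $\C^2\otimes L(0)$ the operator $C_1-1$ is nilpotent, and it is nonzero on the weight space of weight $-2$. So its kernel is $M(1)$, whose factors are $L(1)$ and $L(-1)$. This proves the claim.

It remains to see that the weights $\nu-\beta$ in the definition of $D(\la)$ are distinct. Suppose that $\mu=\nu-\beta=\nu'-\beta'$ with $\beta\ne\beta'$. Then $\mu$ is orthogonal to $\beta$ and $\beta'$. Since $\mu_0\ne0$, we have $\beta+\beta'\neq2\ep_0$. So $\beta$ and $\beta'$ differ in exactly one coordinate $i$, and $\mu_i=0$. Then $\nu_i=\beta_i=1$ or $\nu'_i=\beta'_i=1$, which is excluded.
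\end{proof}

\begin{rem}\label{rem:other}
If $\la_0\in\Z$ but $\la_i\notin\Z$, the theorem applies with the indices $0$ and $i$ interchanged. One only has to label $L_\mu$ by its shifted $\fb^i$-highest weight $r_{\beta^i}r_{-\beta^0}(\mu)$. In particular, every Verma module of non-integral weight is multiplicity-free.
\end{rem}

\subsection{Irreducible and tilting characters}
The matrix $([M_\la:L_\mu])$ is unitriangular, so Theorem \ref{thm:mult} determines the irreducible characters of all non-integral weights. It also determines the Verma flag of the tilting module $T_\mu$ of highest weight $\mu-\rho$, through Soergel duality $(T_{-\mu}:M_{-\la})=[M_\la:L_\mu]$; see \cite{Soe98,Br04}.

\begin{example}
Suppose that $x=\zeta/(1+\zeta)\notin\Z$, and let $\mu=(-x-1,1,2)$. Then $\mu^*=(x-2,2,1)$. We have $\mu\in D(\la)$ exactly for $\la=\mu$ and $\la=(-x,0,1)$. We have $\mu^*\in D(s_0\la)$ exactly for $\la=(1-x,1,0)$ and $\la=(2-x,2,1)$. Hence
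\[
\ch T_{(x+1,-1,-2)}=\ch M_{(x+1,-1,-2)}+\ch M_{(x,0,-1)}+\ch M_{(x-1,-1,0)}+\ch M_{(x-2,-2,-1)}.
\]
This is the module $T_{\la_1}$ with $\ell=1$ in \cite[Theorem 5.4]{CCL20a}. In the February 2020 version of that paper, the last term is missing from the formula.
\end{example}

\end{document}
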